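\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\STAB}{\textup{STAB}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\title{How far can a toric slack ideal be from graphic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouveia, Macchia, Thomas and Wiebe proved that a toric slack ideal of a projectively unique polytope equals the toric ideal of its non-incidence graph. We drop projective uniqueness and bound the difference between the dimensions of the two ideals. For every $d$-polytope whose slack ideal is toric, or only binomial, this defect is $O(d^2\log d)$, whatever the number of vertices. There are toric examples with defect $\lfloor d^2/4\rfloor-d$, so the exponent is optimal. For $2$-level polytopes we remove the logarithm, and for $2$-level polytopes with a simple vertex we show that $\lfloor d^2/4\rfloor-d$ is the exact maximum when $d\ge4$. In this last class we also determine all toric slack ideals, and prove that projective uniqueness alone makes the slack ideal graphic.
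\end{abstract}

\maketitle

\section{Introduction}

The realizations of a polytope $P$, taken up to projective transformations, are encoded by the positive zeros of a determinantal ideal $I_P$, the \emph{slack ideal} of $P$ \cite{GPRT17,GMTW19}. One expects that a simple slack ideal leaves little room for realizations. Gouveia, Macchia, Thomas and Wiebe \cite{GMTW20} studied this by comparing $I_P$ with the toric ideal $T_P$ of the graph of vertex-facet non-incidences. They call $I_P$ \emph{graphic} if $I_P=T_P$. Their main theorem says that this happens exactly when $I_P$ is toric and $P$ is projectively unique.

In this paper we ask how much of that conclusion survives without projective uniqueness. A toric slack ideal always lies inside $T_P$, and both ideals are prime. The failure of $I_P=T_P$ is therefore measured by the \emph{defect}
\[
\delta(P)=\dim\VV(I_P)-\dim\VV(T_P).
\]
For a binomial slack ideal, $\delta(P)$ is also the number of projective moduli of $P$. Toric slack ideals have defect zero in dimensions $d\le 4$, and there is a toric example with defect one in dimension five \cite[Section 4 and Example 3.7]{GMTW20}. Bogart, Gouveia and Torres \cite{BGT22} computed the slack ideal of a join, and their formula turns this example into a family whose defect grows linearly with $d$. We are not aware of faster growing examples, or of any polynomial upper bound.

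Our main result, Theorem~\ref{thm:main}, is that every $d$-polytope with a binomial slack ideal satisfies
\[
\delta(P)\le d(d+1)(3+2\ln d).
\]
The ideal need not be prime, its coefficients are arbitrary, and the numbers of vertices and facets do not enter. Some hypothesis on $I_P$ is needed, since an $n$-gon has $2n-8$ projective moduli for $n\ge4$. The bound comes from a statement about all polytopes, Theorem~\ref{thm:families}, which limits the dimension of any family of slack matrices that is linear in logarithmic coordinates. For $2$-level polytopes we improve it to $d(d-1)$.

In the other direction, we construct for every $d\ge4$ a $2$-level $d$-polytope with toric slack ideal and
\[
\delta(P)=\lfloor d^2/4\rfloor-d .
\]
The largest defect of a toric slack ideal is thus $d^{2+o(1)}$, and it is $\Theta(d^2)$ among $2$-level polytopes. We do not know whether the logarithm is needed in general.

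The examples are stable set polytopes of perfect graphs. Up to affine equivalence these are the $2$-level polytopes with a simple vertex \cite{BFFFMP19}, and we treat this class completely. The slack ideals are always prime, and Theorem~\ref{thm:toric} says which are toric. They are graphic exactly when the polytope is projectively unique, so here the toric hypothesis of \cite{GMTW20} can be dropped. Theorem~\ref{thm:exact} shows that our examples have the largest defect among the toric members of the class. This answers Problems 6.2 and 6.4 of \cite{GMTW20} for these polytopes. Earlier families of graphic polytopes include those with $d+2$ vertices or facets \cite{GMTW20} and the order polytopes of ranked posets with no antichain of size three \cite{BGT22}.

{\bf Organization of the paper.}
Section~\ref{sec:bg} fixes notation and relates the defect to realization spaces. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:stab} deals with stable set polytopes and contains the lower bound. Section~\ref{sec:conclusion} lists what remains open.

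\section{Background: slack ideals and the defect}\label{sec:bg}

Throughout, $P$ is a $d$-polytope with $d\ge2$ and labelled vertices and facets. We write $a$ for a vertex and $b$ for a facet. The pairs $(a,b)$ with $a\notin b$ form the edge set $E$ of the \emph{non-incidence graph} $G_P$. We regard elements of $\CC^E$ as matrices, with rows indexed by vertices, columns indexed by facets, and zeros outside $E$.

A \emph{slack matrix} $S$ of $P$ lists in column $b$ the values at the vertices of an affine function that is nonnegative on $P$ and vanishes on $P$ exactly along $b$. It has rank $d+1$, and its column space consists of the affine functions on the vertices. Let $S_P(\xx)$ have a variable $x_{ab}$ in each position of $E$. The \emph{slack ideal} is
\[
I_P=\langle (d+2)\text{-minors of }S_P(\xx)\rangle:\Big(\prod_{(a,b)\in E}x_{ab}\Big)^{\infty}\subset\CC[\xx].
\]
Its variety is $\VV(I_P)$, and $\VV_+(I_P)=\VV(I_P)\cap\RR^E_{>0}$.

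\begin{theorem}[{\cite[Section 3]{GMTW19}}]\label{thm:model}
The set $\VV_+(I_P)$ consists of the matrices in $\RR^E_{>0}$ of rank $d+1$. Its orbits under positive row and column scalings correspond bijectively to the projective equivalence classes of realizations of $P$.
\end{theorem}

This set of orbits is the \emph{slack realization space}. Next we recall a standard use of flags; see \cite[Section 3]{GMTW19}. A complete flag of faces gives vertices $a_0,\dots,a_d$ and facets $b_0,\dots,b_d$ with $a_i\notin b_i$, and $a_i\in b_j$ for $i<j$. We call the submatrix that they index a \emph{flag submatrix}. It is triangular and invertible in every matrix with support $E$. We may prescribe $a_0$, or we may prescribe $b_d$, and this gives the following fact.

\begin{lemma}\label{lem:flag}
Let $p_a,q_b$ be vectors in $\RR^{d+1}$ or $\CC^{d+1}$ such that the matrix of bilinear products $\langle p_a,q_b\rangle$ has support $E$. Then for each vertex $a$ the vectors $q_b$ with $b\ni a$ span the hyperplane $p_a^\perp$. For each facet $b$ the vectors $p_a$ with $a\in b$ span the hyperplane $q_b^\perp$.
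\end{lemma}

An ideal is \emph{binomial} if it has generators of the form $\xx^u-\gamma\xx^v$ with $\gamma\in\CC^*$. It is \emph{toric} if it is the kernel of a map sending each variable to a Laurent monomial with coefficient one. The toric ideal $T_P$ is the kernel of $x_{ab}\mapsto s_at_b$. Put
\[
L_0=\{Y\in\RR^E: Y_{ab}=\lambda_a+\mu_b\text{ for some real }\lambda_a,\mu_b\}.
\]
Then $\dim\VV(T_P)=\dim L_0$, which is the number of edges in a maximal spanning forest of $G_P$.

\begin{theorem}[{\cite[Corollary 3.6 and Theorem 4.4]{GMTW20}}]\label{thm:GMTW}
If $I_P$ is toric, then $I_P\subseteq T_P$. Moreover, $I_P=T_P$ if and only if $I_P$ is toric and $P$ is projectively unique.
\end{theorem}

\begin{definition}
The \emph{defect} of $P$ is $\delta(P)=\dim\VV(I_P)-\dim\VV(T_P)$.
\end{definition}

We write $\circ$ for the entrywise product. For $Y\in\RR^E$, the matrix $S\circ e^Y$ has entries $S_{ab}e^{Y_{ab}}$ on $E$ and zeros elsewhere. The next statement is the usual description of a binomial variety \cite{ES96}, applied to $I_P$.

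\begin{proposition}\label{prop:linear}
Suppose that $I_P$ is binomial, and let $S$ be a slack matrix of $P$. There is a linear space $L$ with $L_0\subseteq L\subseteq\RR^E$ such that
\[
\VV_+(I_P)=\{S\circ e^Y:Y\in L\}\quad\text{and}\quad \delta(P)=\dim L/L_0 .
\]
In particular, $P$ is projectively unique if and only if $\delta(P)=0$.
\end{proposition}

\begin{proof}
Each generator $\xx^u-\gamma\xx^v$ vanishes at $S$. Hence the zeros of $I_P$ in $(\CC^*)^E$ form the coset $S\circ H$ of the group $H$ defined by the equations $h^{u-v}=1$. Let $L$ be the orthogonal complement of the vectors $u-v$. The positive points of $H$ are the $e^Y$ with $Y\in L$, and $\dim H=\dim L$. Since $I_P$ is saturated, $S\circ H$ is dense in $\VV(I_P)$. The remaining claims follow from Theorem~\ref{thm:model}.
\end{proof}

\section{Binomial slack ideals have small defect}\label{sec:upper}

Fix a slack matrix $S$ of an arbitrary $d$-polytope $P$, and a flag submatrix $S_0$ of $S$.

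\begin{definition}
A linear space $L\subseteq\RR^E$ is \emph{admissible} if $S\circ e^Y$ has rank $d+1$ for all $Y\in L$. It is \emph{anchored} if, in addition, every $Y\in L$ vanishes in the positions of $S_0$.
\end{definition}

Our aim is to bound the dimension of an admissible space modulo $L_0$. We first treat a set of vertices that move independently of each other, and show that each of their parameters takes up room in $\bigwedge^2\RR^{d+1}$. Counting in an exterior power is an idea familiar from Lov\'asz's proof of the set-pair inequality \cite{Lov77}.

Let $L$ be anchored. For $Y\in L$, let $p_a(Y)\in\RR^{d+1}$ be row $a$ of $S\circ e^Y$, restricted to the columns of $S_0$. Let $q_b(Y)$ be obtained by restricting column $b$ to the rows of $S_0$ and multiplying by $S_0^{-1}$. As $S\circ e^Y$ has rank $d+1$,
\begin{equation}\label{eq:factor}
\langle p_a(Y),q_b(Y)\rangle=(S\circ e^Y)_{ab}\qquad\text{for all }a,b .
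\end{equation}
Collecting equal exponentials, we write
\[
p_a(Y)=\sum_{\alpha\in\Sigma_a}e^{\alpha(Y)}p_{a,\alpha},\qquad
q_b(Y)=\sum_{\beta\in\Sigma_b}e^{\beta(Y)}q_{b,\beta},
\]
with finite sets $\Sigma_a,\Sigma_b\subset L^*$ and nonzero constant vectors $p_{a,\alpha},q_{b,\beta}$. Define
\begin{align*}
U_a&=\operatorname{span}\{p_{a,\alpha}:\alpha\in\Sigma_a\}\subseteq\RR^{d+1},\\
M_a&=\operatorname{span}\{\alpha-\alpha':\alpha,\alpha'\in\Sigma_a\}\subseteq L^*,\\
\pi_b&:\RR^{d+1}\to\RR^{\Sigma_b},\qquad \pi_b(x)=(\langle x,q_{b,\beta}\rangle)_{\beta\in\Sigma_b}.
\end{align*}
Every nonzero coordinate of $p_a(Y)$ is a multiple of a single exponential. So $\Sigma_a$ consists of the functionals $Y\mapsto Y_{ab}$, where $b$ is a column of $S_0$ and $a\notin b$. For fixed $a$ the vectors $p_{a,\alpha}$ have disjoint supports, and therefore
\begin{equation}\label{eq:dims}
\dim M_a\le|\Sigma_a|-1=\dim U_a-1\le d .
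\end{equation}
We will use that the functions $e^{\gamma}$, $\gamma\in L^*$, are linearly independent. \emph{Generic} means belonging to a suitable nonempty Zariski open set.

\begin{lemma}\label{lem:pinned}
Let $x\in U_a$ be generic. If $y\in U_a$ and $\pi_bx\wedge\pi_by=0$ for all facets $b$, then $y\in\RR x$.
\end{lemma}

\begin{proof}
The claim says that the linear map $y\mapsto(\pi_bx\wedge\pi_by)_b$ on $U_a$ has rank $\dim U_a-1$, the largest possible value. It is thus enough to prove it for one nonzero $x$.

If $\pi_bU_a\ne0$, then $Y\mapsto\pi_bp_a(Y)$ is a nonzero analytic function. So we can choose $Y$ such that $x=p_a(Y)$ satisfies $\pi_bx\ne0$ whenever $\pi_bU_a\ne0$. For $y$ as in the statement, $\pi_by$ is then a multiple of $\pi_bx$ for every $b$. If $a\in b$, we have $\langle x,q_b(Y)\rangle=0$, and hence $\langle y,q_b(Y)\rangle=0$. Lemma~\ref{lem:flag} gives $y\in\RR x$.
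\end{proof}

Call a set $A$ of vertices \emph{free} if the sum $\sum_{a\in A}M_a$ is direct.

\begin{lemma}\label{lem:forest}
Let $A$ be free and let $b$ be a facet. The set
\[
A_b=\{a\in A:\dim\pi_bU_a\ge2\}
\]
can be partitioned into sets $A_b^+$ and $A_b^-$ so that, for generic $(x_a)\in\prod_{a\in A}U_a$, each of the families $(\pi_bx_a)_{a\in A_b^+}$ and $(\pi_bx_a)_{a\in A_b^-}$ is linearly independent.
\end{lemma}

\begin{proof}
Order $L^*$ lexicographically with respect to some basis. This total order is compatible with addition. For $a\in A_b$ consider the matrix
\[
C_{\alpha\beta}=\langle p_{a,\alpha},q_{b,\beta}\rangle,\qquad \alpha\in\Sigma_a,\ \beta\in\Sigma_b .
\]
Its rows span $\pi_bU_a$, so it has at least two nonzero entries. Group the nonzero entries by the value of $\alpha+\beta$. By \eqref{eq:factor}, the function $\sum C_{\alpha\beta}e^{\alpha+\beta}$ is zero or a multiple of one exponential. Hence at most one group has a nonzero sum, and so at most one group is a singleton. It follows that the largest group or the smallest group, in the order of $\alpha+\beta$, contains at least two entries. Put $a$ in $A_b^+$ if the largest one does, and in $A_b^-$ otherwise. Reversing the order handles $A_b^-$, so we only discuss $A_b^+$.

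For $a\in A_b^+$, pick two entries $(\alpha,\beta)$ and $(\alpha',\beta')$ of the group with largest $\alpha+\beta$. By maximality, the last nonzero entry of row $\alpha$ is in position $\beta$, and that of row $\alpha'$ is in position $\beta'$. Also,
\[
\beta-\beta'=\alpha'-\alpha\in M_a\setminus\{0\}.
\]
Join $\beta$ and $\beta'$ by an edge labelled $a$. Since $A$ is free, the differences along these edges are linearly independent, so the edges form a forest on $\Sigma_b$. Root each tree and assign to each edge its end farther from the root. Different edges receive different ends.

For each $a\in A_b^+$, one of $p_{a,\alpha},p_{a,\alpha'}$ is a vector $x_a$ such that the last nonzero coordinate of $\pi_bx_a$ is the assigned end. These vectors $\pi_bx_a$ are linearly independent. Independence is a Zariski open condition, so the lemma follows.
\end{proof}

The next statement is a counting form of Cartan's lemma.

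\begin{lemma}\label{lem:cartan}
Let $y_1,\dots,y_k$ be linearly independent vectors in a finite-dimensional real vector space, and let $W_1,\dots,W_k$ be subspaces. Then
\[
\dim\sum_{i}y_i\wedge W_i\ \ge\ \frac12\sum_i\dim(y_i\wedge W_i).
\]
\end{lemma}

\begin{proof}
Extend $y_1,\dots,y_k$ to a basis $(y_j)$. Deleting the $y_i$-coordinate from the vectors of $W_i$ does not change $y_i\wedge W_i$. After doing so, $\dim W_i=\dim(y_i\wedge W_i)$. Let $N$ be the kernel of the map $(w_i)\mapsto\sum y_i\wedge w_i$ on $\bigoplus W_i$, and write $w_i=\sum_{j\ne i}c_{ij}y_j$. On $N$ we have $c_{ij}=0$ for $j>k$, and $c_{ij}=c_{ji}$ for $j\le k$.

Choose a basis of $N^*$ among the functionals $c_{ij}$ with $i<j\le k$. The chosen functionals that involve a given index $i$ factor through $W_i$, so there are at most $\dim W_i$ of them. Each involves two indices, and thus $2\dim N\le\sum\dim W_i$.
\end{proof}

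\begin{proposition}\label{prop:free}
If $L$ is anchored and $A$ is free, then $\sum_{a\in A}\dim M_a\le2d(d+1)$.
\end{proposition}

\begin{proof}
Choose nonzero $x_a\in U_a$ so that Lemmas~\ref{lem:pinned} and~\ref{lem:forest} apply for all $a\in A$ and all facets. Number the facets $1,\dots,f$, and for $0\le j\le f$ put
\[
W_a^j=\{y\in U_a:\pi_ix_a\wedge\pi_iy=0\text{ for }1\le i\le j\},\qquad
\Omega^j=\sum_{a\in A}x_a\wedge W_a^j .
\]
Then $W_a^0=U_a$ and $W_a^f=\RR x_a$. The map $\bigwedge^2\pi_j$ vanishes on $\Omega^j$, and it sends $\Omega^{j-1}$ onto $\sum_a\pi_jx_a\wedge\pi_jW_a^{j-1}$. The summand indexed by $a$ has dimension
\[
w_a^j=\dim W_a^{j-1}-\dim W_a^j,
\]
which is zero unless $a\in A_j$. One of $A_j^+,A_j^-$ carries at least half of $\sum_aw_a^j$. Applying Lemma~\ref{lem:cartan} to that set, we get
\[
\dim\Omega^{j-1}-\dim\Omega^j\ge\frac14\sum_{a\in A}w_a^j .
\]
Summing over $j$ yields $\binom{d+1}{2}\ge\dim\Omega^0\ge\frac14\sum_{a\in A}(\dim U_a-1)$. Now use \eqref{eq:dims}.
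\end{proof}

\begin{theorem}\label{thm:families}
For every $d$-polytope, every admissible space $L$ satisfies
\[
\dim L/(L\cap L_0)\le d(d+1)(3+2\ln d).
\]
\end{theorem}

\begin{proof}
Take a complement of $L\cap L_0$ in $L$, and let $L_1$ be its subspace of matrices that vanish in the positions of $S_0$. The triangular matrix $S_0$ has at most $\binom{d+2}2\le d(d+1)$ nonzero entries. So, with $D=2d(d+1)$, it suffices to show that $\dim L_1\le D(1+\ln d)$.

Form the spaces $M_a\subseteq L_1^*$ for the anchored space $L_1$. We claim that they span $L_1^*$. Suppose that $Y\in L_1$ is annihilated by all of them. Then each $p_a(Y)$ is a positive multiple of $p_a(0)$. By Lemma~\ref{lem:flag}, each $q_b(Y)$ is a multiple of $q_b(0)$. Now \eqref{eq:factor} shows that these multiples are positive and that $Y\in L_0$. Hence $Y=0$, which proves the claim.

For a set $A$ of vertices let $\rho(A)=\dim\sum_{a\in A}M_a$. We next show that
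\begin{equation}\label{eq:private}
\sum_{a\in A}\big(\rho(A)-\rho(A\setminus\{a\})\big)\le D\qquad\text{for every }A .
\end{equation}
Put $N_a=\sum_{a'\in A\setminus\{a\}}M_{a'}$ and $O=\sum_{a\in A}(M_a\cap N_a)$. Then $O\subseteq N_a$ for each $a\in A$, so $M_a\cap O=M_a\cap N_a$. The annihilator $L_2\subseteq L_1$ of $O$ is anchored, and $L_2^*=L_1^*/O$. The space attached to the vertex $a$ by $L_2$ is the image of $M_a$ in $L_1^*/O$, which has dimension $\rho(A)-\rho(A\setminus\{a\})$. If $m_a\in M_a$ and $\sum_{a\in A} m_a\in O$, then each $m_a$ lies in $M_a\cap N_a\subseteq O$. Thus $A$ is free for $L_2$, and Proposition~\ref{prop:free} gives \eqref{eq:private}.

Start with the set of all vertices, for which $\rho=\dim L_1$, and delete vertices one at a time. When $j$ vertices remain, \eqref{eq:dims} and \eqref{eq:private} provide one whose deletion lowers $\rho$ by at most $\min(d,\lfloor D/j\rfloor)$. Counting in two ways the pairs of positive integers $(j,k)$ with $k\le d$ and $jk\le D$, we obtain
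\[
\dim L_1\le\sum_{j\ge1}\min(d,\lfloor D/j\rfloor)=\sum_{k=1}^d\lfloor D/k\rfloor\le D(1+\ln d).\qedhere
\]
\end{proof}

Recall that $P$ is \emph{$2$-level} if it has a slack matrix with entries in $\{0,1\}$.

\begin{theorem}\label{thm:main}
Let $P$ be a $d$-polytope whose slack ideal is binomial.
\begin{enumerate}
\item We have $\delta(P)\le d(d+1)(3+2\ln d)$.
\item If $P$ is $2$-level, then $\delta(P)\le d(d-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $L$ of Proposition~\ref{prop:linear} is admissible, so (1) follows from Theorem~\ref{thm:families}.

For (2), let $S$ be the $0/1$ slack matrix. If $Y\in L$, the matrices $S\circ e^{sY}$ have constant rank, so every vector of $\ker S$ extends to a smooth curve of vectors in their kernels. Differentiating at $s=0$ shows that
\begin{equation}\label{eq:tangent}
S\circ Y\text{ maps }\ker S\text{ into the column space of }S .
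\end{equation}
Fix $c$ with $Sc=\one$, the all-ones vector, and let $L'=\{Y\in L:(S\circ Y)c=0\}$. Subtracting $((S\circ Y)c)_a$ from the entries of $Y$ in row $a$, for each $a$, moves any $Y\in L$ into $L'$. Hence $L=L'+L_0$.

Let $b$ be a facet and $e_b$ the corresponding unit vector. The affine function $\one-Se_b$ is nonnegative on $P$. It defines a proper face $b^*$, whose vertices are those not on $b$. By Farkas' lemma, $\one-Se_b=Sg$ for some $g\ge0$, and $g$ is supported on facets that contain $b^*$. For $Y\in L'$ and a vertex $a\in b^*$ we therefore have
\[
\big((S\circ Y)(e_b+g-c)\big)_a=Y_{ab}.
\]
Since $e_b+g-c\in\ker S$, \eqref{eq:tangent} shows that $a\mapsto Y_{ab}$ is an affine function on $b^*$. Requiring it to be constant imposes at most $d-1$ linear conditions on $Y$.

Let $L''\subseteq L'$ be defined by these conditions for the flag facets $b_1,\dots,b_d$. It has codimension at most $d(d-1)$ in $L'$. The vectors $\one,Se_{b_1},\dots,Se_{b_d}$ form a basis of the column space of $S$, so $c,e_{b_1},\dots,e_{b_d}$ and $\ker S$ together span the domain of $S$. For $Y\in L''$, the matrix $S\circ Y$ maps all of them into the column space of $S$. So every column $b$ of $S\circ Y$ is an affine function vanishing on the facet $b$, and is thus a multiple of $Se_b$. This means that $L''\subseteq L_0$, and (2) follows.
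\end{proof}

For a cycle $C$ of $G_P$, let $C^+$ and $C^-$ be the incidence vectors of its two sets of alternate edges. We can now state Theorem~\ref{thm:GMTW} without projective uniqueness; the original theorem is the case $\delta=0$.

\begin{corollary}
Let $P$ be a $d$-polytope with toric slack ideal. Then $I_P\subseteq T_P$, and the heights of these ideals differ by a number $\delta\le d(d+1)(3+2\ln d)$. There are $\delta$ cycles $C$ of $G_P$ whose ratios $\xx^{C^+}/\xx^{C^-}$ map the slack realization space bijectively onto $\RR_{>0}^{\delta}$.
\end{corollary}

\begin{proof}
Take $\delta=\delta(P)$ and apply Theorems~\ref{thm:GMTW} and~\ref{thm:main}. The vectors $C^+-C^-$ span $L_0^\perp$, so $\delta$ of them give a basis of $(L/L_0)^*$. Now use Proposition~\ref{prop:linear}.
\end{proof}

\section{Stable set polytopes and toric slack ideals of quadratic defect}\label{sec:stab}

Let $\Gamma$ be a perfect graph on $d$ nodes. Let $P=\STAB(\Gamma)$ be the convex hull of the incidence vectors of its stable sets $I$. Its facets are given by the nonnegativity of the coordinate of each node $v$, and by the inequalities saying that the coordinates in a maximal clique $K$ sum to at most one \cite{Chv75}. So $P$ is $2$-level, and $E$ consists of the pairs $(I,v)$ with $v\in I$ and the pairs $(I,K)$ with $I\cap K=\emptyset$.

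Let $N[v]$ consist of $v$ and its neighbors, and let $c(v)$ be the number of components of $\Gamma-N[v]$. We take a variable $z_{v,C}$ for each node $v$ and each such component $C$, and let $Z$ be the ring of complex Laurent polynomials in these variables. We write $z_{vu}=z_{v,C}$ if $u\in C$. A maximal clique $K$ with $v\notin K$ meets exactly one component $C$ of $\Gamma-N[v]$, and we write $z_{vK}=z_{v,C}$. If $v\in K$, we put $z_{vK}=0$.

\begin{proposition}\label{prop:stab}
The slack ideal of $P=\STAB(\Gamma)$ is prime, and
\[
\delta(P)=\sum_{v}\max\big(c(v)-1,\,0\big).
\]
If $\delta(P)>0$, then $P$ is not projectively unique.
\end{proposition}

\begin{proof}
Choose $v_I\in I$ for each nonempty stable set $I$. The edges $(\emptyset,K)$ and $(I,v_I)$ form a forest $\FF$ in $G_P$. It consists of $d+1$ stars, centered at the row $\emptyset$ and at the columns $v$, and it covers all rows and columns. If $c(v)=0$, the star at $v$ is a component of $G_P$. Otherwise it is joined to the star at $\emptyset$ by an edge $(\{v\},K)$. Hence
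\begin{equation}\label{eq:dimT}
\dim\VV(T_P)=|\FF|+|\{v:c(v)\ge1\}|.
\end{equation}

Let $R$ be the quotient of $\CC[\xx^{\pm1}]$ by the $(d+2)$-minors, so that $I_P$ is the kernel of $\CC[\xx]\to R$. Let $R_1$ be obtained from $R$ by setting the variables in $\FF$ to one, and let $X$ be the image of $S_P(\xx)$ over $R_1$. We scale along $\FF$ as in \cite[Lemma 5.2]{GMTW20}. There are Laurent monomials $\lambda_a,\mu_b$ in new variables $t_e$, $e\in\FF$, with $\lambda_a\mu_b=t_e$ for $e=(a,b)\in\FF$. Row and column scalings multiply minors by units, so we get an isomorphism
\begin{equation}\label{eq:split}
R\cong R_1[t_e^{\pm1}:e\in\FF],\qquad x_{ab}\mapsto\lambda_a\mu_bX_{ab}.
\end{equation}
We will show that $R_1$ is a localization of $Z$.

Let $r_0$ and $r_v$ be the rows of $X$ indexed by $\emptyset$ and $\{v\}$. Their minor on the node columns and one clique column is $\pm1$, so every row of $X$ is a combination of them. The node columns show that row $I$ has the form
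\[
y_0r_0+\sum_{v\in I}y_vr_v,\qquad\text{where } y_v=X_{I,v}\text{ is a unit.}
\]
Take $I=\{u,v\}$. For every $K\ni u$ we get $y_0+y_vX_{\{v\},K}=0$, so $X_{\{v\},K}$ is the same for all these $K$. Adjacent nodes lie in a common maximal clique. Therefore $X_{\{v\},K}$, for $v\notin K$, depends only on the component of $\Gamma-N[v]$ that $K$ meets. This defines a homomorphism $Z\to R_1$ with $z_{vK}\mapsto X_{\{v\},K}$.

For nonempty $I$, the normalization of row $I$ and its zeros in the clique columns amount to the square linear system
\begin{equation}\label{eq:system}
y_{v_I}=1,\qquad y_0+\sum_{v\in I\setminus\{u\}}z_{vu}\,y_v=0\quad(u\in I).
\end{equation}
Let $\Delta_I\in Z$ be its determinant. At a complex point of $R_1$, a solution of the homogeneous system gives a vector in the row space that vanishes on all facets through the vertex $I$. By Lemma~\ref{lem:flag} this vector is a multiple of row $I$. It also vanishes in column $v_I$, so it is zero. By the Nullstellensatz, $\Delta_I$ is a unit of $R_1$.

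Now invert all $\Delta_I$ in $Z$. Define $r_0$ and $r_v$ over this ring by the entries found above, and define the other rows by solving \eqref{eq:system}. The resulting matrix $X'$ maps to $X$. Let $Z'$ be obtained by also inverting the entries of $X'$ in $E$. These map to units, so we have a homomorphism $Z'\to R_1$. The matrix $X'$ is zero outside $E$, equals one on $\FF$, and has vanishing $(d+2)$-minors. It therefore defines a homomorphism $R_1\to Z'$, and the two maps are inverse to each other.

So $R_1\cong Z'$ is a domain of dimension $\sum_vc(v)$. By \eqref{eq:split}, $I_P$ is prime of dimension $|\FF|+\sum_vc(v)$, and \eqref{eq:dimT} gives the formula for $\delta(P)$. The $0/1$ slack matrix is the point where all $z_{v,C}=1$, and nearby real values also give positive matrices. Thus $\VV_+(I_P)$ has dimension $\dim L_0+\delta(P)$, and it is not a single orbit when $\delta(P)>0$.
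\end{proof}

Say that $u$ \emph{separates} $v$ from $w$ if $v$ and $w$ lie in different components of $\Gamma-N[u]$.

\begin{definition}
A \emph{SIL} in $\Gamma$ is a triple of distinct, pairwise nonadjacent nodes $u,v,w$ such that $u$ separates $v$ from $w$, and $v$ separates $u$ from $w$.
\end{definition}

The name stands for ``separating intersection of links''. The condition is due, in an equivalent form, to Gutierrez, Piggott and Ruane, who used it to study automorphisms of graph products of groups \cite{GPR12}; see also \cite[Section 2]{DW18}. We use no results from that theory.

\begin{theorem}\label{thm:toric}
For a perfect graph $\Gamma$ and $P=\STAB(\Gamma)$, the following are equivalent:
\begin{enumerate}
\item $I_P$ is toric;
\item $I_P$ is binomial;
\item $\Gamma$ has no SIL.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and keep the notation of the last proof. Since $I_P$ vanishes at the $0/1$ slack matrix, its zeros in $(\CC^*)^E$ form a group. The complex points of $R_1$ form a subgroup, on which the nonzero entries of $X$ are characters. Suppose that $u,v,w$ is a SIL, and take a maximal clique $K\ni w$. For $I=\{u,v\}$, the solution of \eqref{eq:system} is proportional to $(y_0,y_u,y_v)=(-z_{uv}z_{vu},z_{vu},z_{uv})$. Hence
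\[
z_{vu}\,X_{I,K}/X_{I,u}=z_{vu}z_{uw}+z_{uv}z_{vw}-z_{uv}z_{vu}.
\]
The variables $z_{uv},z_{uw},z_{vu},z_{vw}$ are distinct, so the right side involves three distinct characters. The left side is one character. This contradicts the linear independence of characters, and (3) follows.

Assume (3). We first check that for distinct nonadjacent $u,v$ and every maximal clique $K$,
\begin{equation}\label{eq:quadric}
(z_{uK}-z_{uv})(z_{vK}-z_{vu})=0 .
\end{equation}
This is clear if $K$ contains $u$ or $v$. Otherwise suppose that $z_{uK}\ne z_{uv}$, and pick $w\in K\setminus N[u]$. Then $u$ separates $v$ from $w$, and in particular $w\notin N[v]$. By (3), $v$ does not separate $u$ from $w$. So $z_{vK}=z_{vw}=z_{vu}$.

For a stable set $I$ and $v\in I$, put $y_{I,v}=\prod_{w\in I\setminus\{v\}}z_{wv}$. We claim that there is $y_{I,0}\in Z$ with
\begin{equation}\label{eq:product}
y_{I,0}+\sum_{v\in I}y_{I,v}\,z_{vK}=\prod_{w\in I}z_{wK}\qquad\text{for all }K .
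\end{equation}
For $I=\emptyset$ take $y_{I,0}=1$. To pass from $I$ to a larger stable set $I\cup\{u\}$, multiply \eqref{eq:product} by $z_{uK}$. By \eqref{eq:quadric} we may substitute
\[
z_{uK}z_{vK}=z_{uv}z_{vK}+z_{vu}z_{uK}-z_{uv}z_{vu}
\]
on the left. For $v\in I$, the coefficient of $z_{vK}$ becomes $z_{uv}y_{I,v}=y_{I\cup\{u\},v}$. The coefficient of $z_{uK}$ becomes $y_{I,0}+\sum_{v\in I}y_{I,v}z_{vu}$. This equals $y_{I\cup\{u\},u}$, by \eqref{eq:product} for a maximal clique containing $u$. The remaining term does not depend on $K$, so the claim holds.

The right side of \eqref{eq:product} vanishes when $K$ meets $I$. So dividing $y_{I,0}$ and the $y_{I,v}$ by $y_{I,v_I}$ gives the solution of \eqref{eq:system}. By \eqref{eq:product}, every nonzero entry of $X$ is then a Laurent monomial in the $z_{v,C}$ with coefficient one. By \eqref{eq:split}, $I_P$ is the kernel of a monomial map, which is (1).
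\end{proof}

For these polytopes, the toric hypothesis in Theorem~\ref{thm:GMTW} is redundant.

\begin{corollary}
For a perfect graph $\Gamma$ and $P=\STAB(\Gamma)$, the following are equivalent:
\begin{enumerate}
\item $I_P$ is graphic;
\item $P$ is projectively unique;
\item $\Gamma-N[v]$ is connected or empty for every node $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:GMTW} shows that (1) implies (2), and Proposition~\ref{prop:stab} that (2) implies (3). Under (3) there is no SIL and $\delta(P)=0$. So $I_P$ is toric, and $I_P\subseteq T_P$ are primes of the same dimension.
\end{proof}

\begin{example}\label{ex:extremal}
Let $d\ge4$, $r=\lfloor d/2\rfloor$ and $k=\lceil d/2\rceil$. Let $\Gamma_d$ consist of a clique $v_1,\dots,v_k$ and nodes $u_1,\dots,u_r$, where $u_i$ is adjacent only to $v_i$. This graph is chordal, hence perfect. We have $c(u_i)=1$, while $c(v_i)=r-1$ for $i\le r$ and $c(v_i)=r$ for $i>r$. A SIL needs two nonadjacent nodes with $c\ge2$, so there is none. Thus $\STAB(\Gamma_d)$ has a toric slack ideal, with defect
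\[
k(r-1)-r=\lfloor d^2/4\rfloor-d .
\]
For $d=5$ this polytope is dual to the one in \cite[Example 3.7]{GMTW20}.
\end{example}

\begin{theorem}\label{thm:exact}
Let $d\ge4$. Among the $2$-level $d$-polytopes with a simple vertex and a binomial slack ideal, the largest defect is $\lfloor d^2/4\rfloor-d$. It is attained by a toric slack ideal.
\end{theorem}

\begin{proof}
The origin is a simple vertex of every stable set polytope, so Example~\ref{ex:extremal} attains this value. Conversely, a $2$-level polytope with a simple vertex is affinely equivalent to $\STAB(\Gamma)$ for a perfect graph $\Gamma$ \cite[Section 2]{BFFFMP19}. By Theorem~\ref{thm:toric}, $\Gamma$ has no SIL. Let $\Lambda$ be the set of nodes with $c\le1$, and let $\ell=|\Lambda|$. The defect is $\delta=\sum_{x\notin\Lambda}(c(x)-1)$.

We first show, by induction on $|C|$, that for every node $v$ each component $C$ of $\Gamma-N[v]$ meets $\Lambda$. Take $u\in C$. If $u\notin\Lambda$, then $\Gamma-N[u]$ has a component $C'$ that does not contain $v$. For $w\in C'$, the node $u$ separates $v$ from $w$. As there is no SIL, $w\in C$. So $C'\subseteq C\setminus\{u\}$, and $C'$ meets $\Lambda$ by induction. It follows that
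\begin{equation}\label{eq:leaves}
\Lambda\setminus N[x]\text{ contains a stable set of size }c(x),\text{ for every node }x .
\end{equation}

Let $r$ be the largest value of $c$, attained at $v$. If $r\le1$, then $\delta=0$, so assume $r\ge2$. Choose $u_1,\dots,u_r\in\Lambda$, one in each component of $\Gamma-N[v]$. For $i\ne j$, the node $v$ separates $u_i$ from $u_j$. As there is no SIL, some path joins $u_j$ to $v$ in $\Gamma-N[u_i]$. In particular, $u_j$ has a neighbor outside $N[u_i]$. Also, $\Gamma$ has no isolated node, since such a node would have to be $v$ or one of the $u_j$.

Suppose that $\Lambda$ is stable. Then at least $\ell$ edges leave $\Lambda$. Summing the inequality $c(x)\le\ell-|\Lambda\cap N[x]|$ from \eqref{eq:leaves} over $x\notin\Lambda$ gives
\[
\delta\le(d-\ell)(\ell-1)-\ell=\ell(d-\ell)-d .
\]

Suppose now that $\Lambda$ is not stable, so that $\ell\ge r+1$. If $\ell\ge r+2$, then
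\[
\delta\le(d-r-2)(r-1)\le r(d-r)-d,
\]
because $r\ge2$. If $\ell=r+1$, then $\Lambda=\{u_1,\dots,u_r,s\}$, and we may assume that $s$ is adjacent to $u_1$. Let $x$ be a neighbor of $u_2$ outside $N[u_1]$. Then $x\notin\Lambda$. The set $\Lambda\setminus\{u_2\}$ has $r$ elements and is not stable, so \eqref{eq:leaves} gives $c(x)\le r-1$. Hence
\[
\delta\le(d-r-1)(r-1)-1=r(d-r)-d .
\]
In every case $\delta\le\lfloor d^2/4\rfloor-d$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Let $m(d)$ be the largest defect of a $d$-polytope with binomial slack ideal. For $d\ge4$, Theorem~\ref{thm:main} and Example~\ref{ex:extremal} give
\[
\lfloor d^2/4\rfloor-d\ \le\ m(d)\ \le\ d(d+1)(3+2\ln d),
\]
and the same bounds hold for toric slack ideals. This determines the exponent of $m(d)$, but not its exact order. The logarithm enters only in the last step of the proof of Theorem~\ref{thm:families}.

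\begin{problem}
Is $m(d)=O(d^2)$?
\end{problem}

We have found the exact maximum only for $2$-level polytopes with a simple vertex. The same formula gives the correct value, zero, for all toric slack ideals in dimension four.

\begin{problem}
Does every $d$-polytope with toric slack ideal and $d\ge5$ have defect at most $\lfloor d^2/4\rfloor-d$?
\end{problem}

\end{document}
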